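\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\de}{\partial}
\newcommand{\na}{\nabla}

\begin{document}
\title[Symmetry for cooperative systems: a short proof]
{A short proof of foliated Schwarz symmetry for cooperative elliptic systems in unbounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Damascelli, Gladiali and Pacella on the foliated Schwarz symmetry of low Morse index solutions of cooperative systems in $\R^N$ or outside a ball. One argument covers both of their convexity assumptions. It uses no spectral theory, no unique continuation and no maximum principle in small domains. It also removes a structural hypothesis on systems of three or more equations.
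\end{abstract}
\maketitle

\section{\textbf{Introduction and statement of the theorems}}

We consider classical solutions $U=(u_1,\dots,u_m)$ of
\begin{equation}\label{sys}
-\Delta U=F(|x|,U)\ \text{ in }\Om,\qquad U=0\ \text{ on }\de\Om .
\end{equation}
Here $N,m\ge2$, the domain $\Om$ is $\R^N$ or $\{x\in\R^N:|x|>1\}$, and $F=(f_1,\dots,f_m)$ belongs to $C^{1,\alpha}_{loc}([0,\infty)\times\R^m,\R^m)$. The boundary condition is void if $\Om=\R^N$.

The idea of deducing axial symmetry from convexity and a bound on the Morse index goes back to Pacella \cite{P} and Pacella and Weth \cite{PW}, for one equation in a ball or an annulus. It was carried over to unbounded domains in \cite{GPW} and to systems in bounded domains in \cite{DP1,DGP1}. The latter results were improved, and in part simplified, in \cite{DP2}, still by means of eigenvalues. Systems in unbounded domains were treated by Damascelli, Gladiali and Pacella \cite{DGP}, whose two main theorems we reprove here.

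Some definitions are needed for the statements. Inequalities and positive parts of vectors and matrices are taken entry by entry. We write $\de_jf_i=\de f_i/\de u_j$ and
\[
J(x)=\big(\de_jf_i(|x|,U(x))\big)_{i,j},\qquad
\Om(e)=\{x\in\Om:x\cdot e>0\}\quad(e\in S^{N-1}).
\]

\begin{definition}
$U$ is foliated Schwarz symmetric if, for some $p\in S^{N-1}$, all its components are functions of $|x|$ and of the angle between $x$ and $p$, nonincreasing in that angle. Equivalently, $U(x)\le U(y)$ whenever $|x|=|y|$ and $x\cdot p\le y\cdot p$.
\end{definition}

\begin{definition}
The Morse index $\mu(U)$ is the largest dimension of a subspace of $C^1_c(\Om,\R^m)$ on which the form
\[
Q(\psi)=\int_\Om\big(|\na\psi|^2-J\psi\cdot\psi\big)\,dx
\]
is negative definite.
\end{definition}

\begin{definition}
A continuous matrix $A=(a_{ij})$ is fully coupled in an open set $D\subset\Om$ if $a_{ij}\ge0$ in $D$ for $i\ne j$, and for each nonempty proper subset $I$ of $\{1,\dots,m\}$ some $a_{ij}$ with $i\in I$, $j\notin I$ is positive at a point of $D$ (equivalently, on a set of positive measure).

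The system \eqref{sys} is cooperative in $D$ if $\de_jf_i(|x|,s)\ge0$ for $i\ne j$, $x\in D$, $s\in\R^m$. It is fully coupled along $U$ in $D$ if, moreover, $J$ is fully coupled in $D$.
\end{definition}

\begin{theorem}\label{t1}
Suppose that $U$ solves \eqref{sys}, that $|\na U|\in L^2(\Om)$, $\mu(U)\le N$, and that
\begin{itemize}
\item[i)] \eqref{sys} is fully coupled along $U$ in every $\Om(e)$;
\item[ii)] for $x\in\Om$, every $\de_jf_i(|x|,s)$ is nondecreasing in each of $s_1,\dots,s_m$.
\end{itemize}
Then $U$ has foliated Schwarz symmetry.
\end{theorem}

\begin{theorem}\label{t2}
Suppose that $U$ solves \eqref{sys}, that $|\na U|\in L^2(\Om)$, $\mu(U)\le N-1$, and that
\begin{itemize}
\item[i)] \eqref{sys} is fully coupled along $U$ in $\Om$;
\item[ii)] for all $i,j$, all $x\in\Om$, $s,s'\in U(\Om)$ and $t\in[0,1]$,
\[
\de_jf_i(|x|,ts+(1-t)s')\le t\,\de_jf_i(|x|,s)+(1-t)\,\de_jf_i(|x|,s').
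\]
\end{itemize}
Then $U$ has foliated Schwarz symmetry.
\end{theorem}

\begin{remark}\rm
These are Theorems 1.1 and 1.2 of \cite{DGP}, with one difference. For $m\ge3$, the first theorem of \cite{DGP} also requires $f_i=\sum_{k\ne i}g_{ik}(|x|,u_i,u_k)$. We do not need this.
\end{remark}

We keep the general plan of \cite{PW,GPW,DGP}: find a stable half domain by the Borsuk--Ulam theorem, compare $U$ with its reflection there, and then move the hyperplane. Three changes make the proof short.

First, the odd map is not built from principal eigenfunctions of truncated half domains. It is an explicit formula in finitely many test functions $\psi^k$, glued as $(\sum_kc_k(\psi^k)^2)^{1/2}$. So there is no need for simplicity or continuous dependence of eigenfunctions, nor for a truncation radius uniform in $e$.

Second, the axis $p$ is determined in advance, as a first moment of $u_1$. The symmetry then follows from the connectedness of a hemisphere. This replaces the rotation in each two-dimensional plane, the study of the limiting position, and the geometric lemmas that recover the axis.

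Third, both convexity assumptions reduce to the same differential inequality, and one lemma on that inequality supplies every comparison we need.

Several ingredients are borrowed. The cutoff and Cauchy--Schwarz argument of Lemma \ref{sign} and the growth estimate behind it come from \cite{GPW,DGP}. Passing to the symmetric part of the matrix is due to \cite{DP1}. Averaging the potential over a reflection and using the angular derivative are as in \cite{P,PW,DGP1}. For the link between reflection inequalities and foliated Schwarz symmetry see \cite{B,SW}. The convexity property of the square root is classical \cite{BBL}, and the passage from $S^{N-1}$ to $S^N$ in Proposition \ref{half} is a suspension of the kind used in topological combinatorics \cite{M}. No result of these papers is assumed. We quote only regularity for Poisson's equation, the scalar strong maximum principle with Hopf's lemma, Poincar\'e's inequality on the sphere, and the Borsuk--Ulam theorem.

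Section \ref{s2} contains the preliminary lemmas, Section \ref{s3} two criteria for symmetry, and Section \ref{s4} the topological step and the proofs of the theorems.

\section{\textbf{Notation and preliminary lemmas}}\label{s2}

From now on the hypotheses of Theorem \ref{t1} or of Theorem \ref{t2} are in force. In both cases the system is cooperative in all of $\Om$, by continuity.

Recall that a continuous weak solution of $-\Delta v=g$ is $C^2$ where $g$ is locally H\"older continuous. Also, $U$ is $C^2$ up to the sphere $\de\Om$, by boundary regularity \cite[Theorem 9.15 and Lemma 6.18]{GT}. The notation $C^k(\overline\Om)$ implies no bound at infinity.

All matrices $A(x)$ below are locally H\"older continuous on $\overline\Om$. We set $A^s=\frac12(A+A^t)$ and
\[
P_A(\psi,\phi)=\int_\Om\big(\na\psi\cdot\na\phi-A^s\psi\cdot\phi\big)\,dx,\qquad Q_A(\psi)=P_A(\psi,\psi).
\]
Thus $Q=Q_J$, and we write $P=P_J$. A \emph{test function} in an open set $D\subset\Om$ is a Lipschitz map $\R^N\to\R^m$ that has bounded support and vanishes outside $D$. By truncation and mollification, it is an $H^1$-limit of maps in $C^1_c(D,\R^m)$ with uniformly bounded supports. We say that $Q_A\ge0$ \emph{in $D$} if $Q_A(\psi)\ge0$ for all test functions in $D$, or equivalently for all $\psi\in C_c^1(D,\R^m)$.

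Let $\mu=\mu(U)$. Fix a basis $\phi^1,\dots,\phi^\mu$ of a subspace of $C^1_c(\Om,\R^m)$ on which $Q$ is negative definite. For every test function $\psi$ in $\Om$,
\begin{equation}\label{orth}
P(\psi,\phi^1)=\dots=P(\psi,\phi^\mu)=0\quad\Longrightarrow\quad Q(\psi)\ge0 .
\end{equation}
Otherwise the matrix of $P$ on $\phi^1,\dots,\phi^\mu,\psi$ would be negative definite. It would remain so after approximating $\psi$ by a map in $C^1_c(\Om,\R^m)$, against the maximality of $\mu$.

Fix also a closed ball or closed annulus $K_0\subset\Om$, centered at the origin, that contains the supports of the $\phi^j$. By \eqref{orth},
\begin{equation}\label{out}
Q\ge0\quad\text{in }\Om\setminus K_0 .
\end{equation}

The first lemma is the usual strong maximum principle for systems.

\begin{lemma}\label{smp}
Let $A$ be fully coupled in $\Om(e)$, and let $V\ge0$, $V\not\equiv0$, be a $C^2$ solution of $-\Delta V=AV$ in $\Om(e)$. Then $V>0$ in $\Om(e)$. If $V$ is $C^1$ up to $\Om\cap e^\perp$ and vanishes there, then $\de_eV>0$ on $\Om\cap e^\perp$.
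\end{lemma}

\begin{proof}
Each component satisfies $-\Delta v_i+|a_{ii}|v_i\ge0$ in the connected set $\Om(e)$. By the scalar strong maximum principle and Hopf's lemma \cite[Theorem 3.5 and Lemma 3.4]{GT}, either $v_i\equiv0$ or $v_i$ has the asserted properties. The set $I=\{i:v_i\equiv0\}$ is proper. If it were nonempty, there would be $i\in I$, $j\notin I$ and $x\in\Om(e)$ with $0=-\Delta v_i(x)\ge a_{ij}(x)v_j(x)>0$.
\end{proof}

\begin{lemma}\label{sign}
Let $A$ be fully coupled in $\Om(e)$, and let $W\in C^2(\Om,\R^m)\cap C^1(\overline\Om,\R^m)$ satisfy
\begin{gather}
W=0\ \text{ on }\de\Om(e),\qquad |W|/|x|\in L^2(\Om(e)),\label{growth}\\
-\Delta w_i\le(AW^+)_i\ \text{ in }\Om(e)\cap\{w_i>0\},\qquad i=1,\dots,m.\label{sub}
\end{gather}
Suppose that there is a compact set $K$, possibly empty, such that $W<0$ on $K\cap\Om(e)$ and $Q_A\ge0$ in $\Om(e)\setminus K$. Then either $W\le0$ in $\Om(e)$ or $W>0$ in $\Om(e)$.
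\end{lemma}

\begin{proof}
Let $V=W^+$ in $\Om(e)$ and $V=0$ elsewhere, and let $\xi_R=\min\{1,(2-|x|/R)^+\}$. Then $\xi_RV$ is a test function in $D=\Om(e)\setminus K$. Multiply \eqref{sub} by $\xi_R^2(v_i-\varepsilon)^+$, integrate by parts, let $\varepsilon\downarrow0$ and sum over $i$. This gives $\int\na V\cdot\na(\xi_R^2V)\le\int\xi_R^2\,AV\cdot V$. Since $|\na(\xi_RV)|^2=\na V\cdot\na(\xi_R^2V)+|V|^2|\na\xi_R|^2$, we get
\[
0\le Q_A(\xi_RV)\le\int|V|^2|\na\xi_R|^2\,dx\le4\int_{|x|>R}\frac{|V|^2}{|x|^2}\,dx\longrightarrow0\qquad(R\to\infty).
\]
As $Q_A\ge0$ in $D$, the Cauchy--Schwarz inequality applies. For $\phi\in C^1_c(D,\R^m)$ and large $R$ it yields
\[
P_A(V,\phi)^2=P_A(\xi_RV,\phi)^2\le Q_A(\xi_RV)\,Q_A(\phi)\longrightarrow0 .
\]
So $-\Delta V=A^sV$ holds in $D$, weakly and hence classically. It holds trivially in the open set $\Om(e)\cap\{W<0\}$, and these two sets cover $\Om(e)$. Since $A^s$ is fully coupled in $\Om(e)$, Lemma \ref{smp} gives $V\equiv0$ or $V>0$ there.
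\end{proof}

For $e\in S^{N-1}$ let $\sigma_ex=x-2(x\cdot e)e$ and $W^e=U-U\circ\sigma_e$. Define
\[
A_e=J\ \text{ for Theorem \ref{t1}},\qquad A_e=\tfrac12(J+J\circ\sigma_e)\ \text{ for Theorem \ref{t2}},
\]
and put $Q_e=Q_{A_e}$. In the two cases we have, respectively,
\begin{equation}\label{Qe}
Q_e(\psi)=Q(\psi),\qquad Q_e(\psi)=\tfrac12\big(Q(\psi)+Q(\psi\circ\sigma_e)\big).
\end{equation}
The convexity assumptions are used only in the next lemma.

\begin{lemma}\label{diff}
Let $e\in S^{N-1}$.
\begin{itemize}
\item[a)] $A_e$ is fully coupled in $\Om(e)$, and \eqref{growth}, \eqref{sub} hold for $W=W^e$, $A=A_e$.
\item[b)] If $W^e\le0$ and $W^e\not\equiv0$ in $\Om(e)$, then $W^e<0$ in $\Om(e)$ and $\de_eU<0$ on $\Om\cap e^\perp$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $W=W^e$, and omit the argument $|x|$ of $F$. For Theorem \ref{t1} the coupling of $A_e$ is assumed. For Theorem \ref{t2} it holds because a nonempty open set $\{J_{ij}>0\}$ meets $\Om(e)$ or its mirror image. Next,
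\[
-\Delta W=BW,\qquad b_{ij}=\int_0^1\de_jf_i\big(tU+(1-t)\,U\circ\sigma_e\big)\,dt .
\]
For $i\ne j$ the integrand is nonnegative and continuous, with end values $J_{ij}\circ\sigma_e$ and $J_{ij}$. Hence $b_{ij}>0$ wherever $(A_e)_{ij}>0$, and $B$ is fully coupled in $\Om(e)$. Lemma \ref{smp} applied to $-W$ gives b), since $\de_eW=2\de_eU$ on $\Om\cap e^\perp$.

Clearly $W=0$ on $\de\Om(e)$. Being odd under $\sigma_e$, $W$ has mean zero on each sphere $\{|x|=r\}\subset\Om$. Poincar\'e's inequality gives $r^{-2}\int_{|x|=r}|W|^2\le C_N\int_{|x|=r}|\na W|^2$. Integrating in $r$ and using $|\na U|\in L^2(\Om)$, we obtain \eqref{growth}.

It remains to check \eqref{sub} at a point where $w_i>0$. For Theorem \ref{t2}, assumption ii) gives $B\le A_e$, so that
\[
-\Delta w_i=(BW)_i\le(BW^+)_i\le(A_eW^+)_i .
\]
For Theorem \ref{t1}, observe that $U-W^+\le U\circ\sigma_e$, with equality in the $i$-th component. Cooperativity gives $f_i(U-W^+)\le f_i(U\circ\sigma_e)$. Therefore, by ii),
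\[
-\Delta w_i\le f_i(U)-f_i(U-W^+)=\sum_jw_j^+\int_0^1\de_jf_i(U-tW^+)\,dt\le(JW^+)_i .\qedhere
\]
\end{proof}

\section{\textbf{Two sufficient conditions for foliated Schwarz symmetry}}\label{s3}

\begin{proposition}\label{one}
If $W^{e_0}\le0$ and $W^{e_0}\not\equiv0$ in $\Om(e_0)$ for some $e_0\in S^{N-1}$, then $U$ is foliated Schwarz symmetric.
\end{proposition}

\begin{proof}
Put $p=\int_{|x|=2}u_1(x)\,x\,dS$. Pairing $x$ with $\sigma_ex$ shows that
\begin{equation}\label{moment}
p\cdot e=\int_{\{|x|=2\}\cap\Om(e)}w_1^e(x)\,(x\cdot e)\,dS\qquad\text{for all }e\in S^{N-1}.
\end{equation}
By Lemma \ref{diff} b), $p\cdot e_0<0$. Consider the open hemisphere $H=\{e\in S^{N-1}:p\cdot e<0\}$ and the closed set
\[
E=\{e\in S^{N-1}:W^e\le0\text{ in }\Om(e)\}.
\]
Both contain $e_0$. We show that $E\cap H$ is open.

Let $e\in E\cap H$. By \eqref{moment}, $W^e\not\equiv0$ in $\Om(e)$, so Lemma \ref{diff} b) applies to $e$. We claim that
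\begin{equation}\label{near}
W^{e'}<0\ \text{ on }K_0\cap\Om(e')\quad\text{for all $e'$ close to $e$}.
\end{equation}
If not, there are an index $i$, directions $e_n\to e$ and points $x_n\in K_0\cap\Om(e_n)$ with $x_n\to x\in K_0$ and $u_i(x_n)\ge u_i(\sigma_{e_n}x_n)$. In the limit $x\cdot e\ge0$ and $w_i^e(x)\ge0$, which forces $x\in\Om\cap e^\perp$. The segments from $\sigma_{e_n}x_n$ to $x_n$ then shrink to $x$, so they lie in $\Om$ for large $n$. By the mean value theorem each of them contains a point where $\de_{e_n}u_i\ge0$. Hence $\de_eu_i(x)\ge0$, contrary to Lemma \ref{diff} b). This proves \eqref{near}.

Since $K_0$ is invariant under $\sigma_{e'}$, \eqref{out} and \eqref{Qe} give $Q_{e'}\ge0$ in $\Om\setminus K_0$. So for $e'$ close to $e$, Lemma \ref{sign} applies to $W^{e'}$ with $K=K_0$. The alternative $W^{e'}>0$ is excluded by \eqref{near}, and thus $e'\in E$.

Since $H$ is connected and $E$ is closed, it follows that $\overline H\subset E$. Now let $x\ne y$ be points of $\Om$ with $|x|=|y|$ and $x\cdot p\le y\cdot p$. For $e=(x-y)/|x-y|$ we have $e\in\overline H$, $x\in\Om(e)$ and $\sigma_ex=y$. Hence $U(x)\le U(y)$, which is the symmetry with respect to $p/|p|$.
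\end{proof}

\begin{proposition}\label{stable}
If $Q_e\ge0$ in $\Om(e)$ for some $e\in S^{N-1}$, then $U$ is foliated Schwarz symmetric.
\end{proposition}

\begin{proof}
By Lemma \ref{diff} a) and Lemma \ref{sign} with $K=\emptyset$, either $W^e\le0$ or $W^e>0$ in $\Om(e)$. If $W^e\not\equiv0$, Proposition \ref{one} applies with $e_0=e$ or $e_0=-e$.

Suppose then that $W^e\equiv0$, so that $A_e=J$. We may assume that $U$ is not radial, and choose $x_0\in\Om$ with $U(x_0)\ne U(|x_0|e)$. Take a unit vector $q\perp e$ such that $x_0$ lies in the span of $q$ and $e$. Write $x=y+\rho(\cos\theta\,q+\sin\theta\,e)$ with $y\perp q,e$, $\rho\ge0$ and $|\theta|\le\pi$, and set
\[
V=\de_\theta U=(x\cdot q)\,\de_eU-(x\cdot e)\,\de_qU\in C^1(\overline\Om,\R^m).
\]
By the rotation invariance of \eqref{sys}, $-\Delta V=JV$ in $\Om$, weakly and hence classically. We have $|V|\le|x||\na U|$. Moreover $V=0$ on $\de\Om(e)$, because $U$ is even under $\sigma_e$ and vanishes on $\de\Om$. Lemma \ref{sign} with $K=\emptyset$ gives $V\le0$ or $V>0$ in $\Om(e)$. Replacing $q$ by $-q$ if necessary, we may assume $V\ge0$ in $\Om(e)$.

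For fixed $y$ and $\rho$, $U$ is therefore a nondecreasing function of $|\theta|$. In $\Om(q)$ we have $|\theta|<\pi/2$, and $\sigma_q$ changes $|\theta|$ into $\pi-|\theta|$. So $W^q\le0$ in $\Om(q)$. On the circle $y=0$, $\rho=|x_0|$ the map $U$ is not constant, so its values at $\theta=0$ and $\theta=\pi$ differ. Thus $W^q\not\equiv0$, and Proposition \ref{one} applies with $e_0=q$.
\end{proof}

\section{\textbf{Proofs of Theorems \ref{t1} and \ref{t2}}}\label{s4}

The next result uses only the bound on the index and the inequalities $J_{ij}\ge0$ for $i\ne j$.

\begin{proposition}\label{half}
\begin{itemize}
\item[a)] If $\mu\le N-1$, there is $e\in S^{N-1}$ such that $Q\ge0$ both in $\Om(e)$ and in $\Om(-e)$.
\item[b)] If $\mu\le N$, there is $e\in S^{N-1}$ such that $Q\ge0$ in $\Om(e)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $d=N-1$ in case a) and $d=N$ in case b), so that $\mu\le d$. Suppose that the assertion fails. We first find finitely many $\psi^k\in C^1_c(\Om,\R^m)$ with $Q(\psi^k)<0$, and continuous weights $c_k:S^d\to[0,\infty)$, such that for every $z\in S^d$:
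\begin{itemize}
\item[(1)] at least one of the numbers $c_k(z)$, $c_k(-z)$ is positive for some $k$;
\item[(2)] if $c_k(z)>0$ and $c_l(-z)>0$, then $\psi^k$ and $\psi^l$ have disjoint supports.
\end{itemize}

For $\psi\in C^1_c(\Om,\R^m)$ with $Q(\psi)<0$, let
\[
\eta_\psi(y)=\Big(\min_{x\in\operatorname{supp}\psi}x\cdot y\Big)^+,\qquad y\in\R^N .
\]
This continuous function is positive exactly when $y\neq0$ and $\operatorname{supp}\psi\subset\Om(y/|y|)$.

In case a), the open sets $\{e:\eta_\psi(e)+\eta_\psi(-e)>0\}$ cover $S^{N-1}$. Choose a finite subcover, given by $\psi^1,\dots,\psi^n$. The weights $c_k=\eta_{\psi^k}$ satisfy (1) and (2).

In case b), the sets $\{e:\eta_\psi(e)>0\}$ already cover $S^{N-1}$. Choose a finite subcover, given by $\psi^1,\dots,\psi^n$, and put $\psi^0=\psi^1$. For $z=(y,t)\in S^N\subset\R^N\times\R$ let
\[
c_0(z)=(t-\tfrac12)^+,\qquad c_k(z)=(t+\tfrac12)^+\,\eta_{\psi^k}(y)\quad(1\le k\le n).
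\]
If $t\ge0$, some $c_k(z)$ is positive, which gives (1). If $c_0$ is positive at a point, all weights vanish at its antipode. So in (2) we must have $k,l\ge1$, and the two supports lie on opposite sides of $y^\perp$.

In both cases, define a test function $G_z=(g_1,\dots,g_m)$ in $\Om$ by
\[
g_i=\Big(\sum_kc_k(z)\,(\psi_i^k)^2\Big)^{1/2}.
\]
Since the Euclidean norm is $1$-Lipschitz, $|\na g_i|^2\le\sum_kc_k(z)|\na\psi^k_i|^2$ almost everywhere. By the Cauchy--Schwarz inequality, $g_ig_j\ge\sum_kc_k(z)\psi_i^k\psi_j^k$, with equality for $i=j$. As $J_{ij}\ge0$ for $i\ne j$, it follows that
\[
Q(G_z)\le\sum_kc_k(z)\,Q(\psi^k).
\]
By (2), $G_z$ and $G_{-z}$ have disjoint supports. Hence, by (1),
\begin{equation}\label{neg}
Q(G_z-G_{-z})\le\sum_k\big(c_k(z)+c_k(-z)\big)\,Q(\psi^k)<0\qquad\text{for all }z\in S^d .
\end{equation}

The map $z\mapsto G_z$ is continuous into $L^2$ and bounded in $H^1$, so it is weakly continuous into $H^1$. Therefore
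\[
z\longmapsto\big(P(G_z-G_{-z},\phi^j)\big)_{j=1}^\mu
\]
is a continuous odd map from $S^d$ to $\R^\mu$. By the Borsuk--Ulam theorem \cite[Theorem 2.1.1]{M}, every such map has a zero when $\mu\le d$ (trivially so if $\mu=0$). At this zero, \eqref{orth} contradicts \eqref{neg}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t1}}]
Proposition \ref{half} b) gives a direction $e$ such that $Q_e=Q\ge0$ in $\Om(e)$. Apply Proposition \ref{stable}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{t2}}]
Proposition \ref{half} a) gives a direction $e$ such that $Q\ge0$ in $\Om(e)$ and in $\Om(-e)$. By \eqref{Qe}, $Q_e\ge0$ in $\Om(e)$. Apply Proposition \ref{stable}.
\end{proof}

\begin{remark}\rm
Assumption ii) of Theorem \ref{t1} served only to obtain \eqref{sub} with $A=J$. It can be replaced by the convexity of each $f_i(|x|,\cdot)$ on $\R^m$, the condition used for bounded domains in \cite{DP2}. Indeed, in that case $-\Delta W^e\le JW^e$, and \eqref{sub} follows by cooperativity.
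\end{remark}

\end{document}
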